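\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{natbib}
\usepackage{hyperref}

\floatstyle{ruled}
\newfloat{protocol}{tb}{lop}
\floatname{protocol}{Protocol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fq}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\gap}{\mathrm{Gap}}
\newcommand{\nxt}{\mathrm{next}}

\title{Decomposable Convex Optimization in Few Rounds:\\ Two Variables per Summand versus Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many convex programs are sums of $n$ small unknown functions tied together by known constraints. All summands can be queried at once, so a natural measure of cost is the number of rounds. When each summand has a bounded number $d$ of variables, nearly linearly many queries are known to suffice in total, but the best general bound on rounds has been the $\widetilde O(\sqrt n)$ of interior point methods. We determine for which $d$ polylogarithmically many rounds are possible. For $d\le2$, we find an $\epsilon$-optimal point in $O(\log^4(n/\epsilon))$ rounds with one value query per summand per round, under arbitrary convex coupling. For $d\ge3$, every randomized algorithm needs $n^{\Omega(1)}$ rounds, even for sums of functions of three coordinates with no other coupling. Under general coupling the lower bound is $\Omega(n^{(d-2)/(3d+2)})$. The proofs have three ingredients: (1) a piecewise linear surrogate that only has to be accurate at midpoints; (2) an optimality certificate read off from the same surrogate; (3) a well-conditioned encoding of pointer chasing by trivariate convex functions.
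\end{abstract}

\section{Introduction}

Large optimization problems are often assembled from small parts. Traffic assignment adds up one cost per road, a generalized linear model adds up one loss per sample, and a pairwise graphical model adds up one bivariate term per edge. The way the parts interact is usually known. The parts themselves may be available only through a simulator, an experiment or a remote machine. Different parts can be evaluated simultaneously, so a coordinator mainly pays for the number of times it must wait for answers.

For nonsmooth convex summands and high accuracy, the total number of evaluations is well understood. \citet{dong2022} minimize a sum of $n$ functions of $d$ coordinates each with $O(nd\log(nd/\epsilon))$ subgradient queries, which is nearly optimal. Their method queries one summand at a time. Interior point methods query all summands together and need $\widetilde O(\sqrt n)$ rounds for constant $d$. In the other direction, a single summand needs $\Omega(\log(1/\epsilon))$ rounds \citep{nemirovski1983}, and we know of no bound that grows with $n$. These results leave an exponential gap in the dependence on $n$.

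Our starting point is the tax design algorithm of \citet{cui2024}. It replaces each unknown function by a piecewise linear interpolant on a set of \emph{known} points and solves the resulting coupled problem. It then either certifies the solution or adds a known point near it. The interpolant never has to be accurate everywhere. That algorithm improves one function per round, and we ask how far the idea goes when all functions are improved together:
\begin{center}
\emph{For which $d$ can a sum of $n$ convex functions of $d$ variables be minimized in $\mathrm{polylog}(n/\epsilon)$ rounds?}
\end{center}

\subsection{Main Contributions and Technical Novelties}

\textbf{1. A threshold between two and three variables.} The answer is $d\le2$. For such $d$ we give a deterministic algorithm with $O(\log^4(n/\epsilon))$ rounds (Theorem \ref{thm:upper}). It needs no smoothness, strong convexity or condition number of the constraints. For $d\ge3$ we prove a lower bound of $\Omega(n^{(d-2)/(3d+2)})$ rounds (Theorem \ref{thm:lower}). It becomes $\Omega(n^{1/3})$ for logarithmic $d$, even with polynomially many queries per summand per round. A polynomial lower bound also holds for $d=3$ in the setting of \citet{dong2022} (Theorem \ref{thm:coord}). To our knowledge, the upper bound for $d=2$ and all of the lower bounds are the first of their kind.

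\textbf{2. Surrogates that are accurate at midpoints.} We subtract an affine lower bound from each summand and approximate the remainder up to a constant factor. The approximation is only required halfway between the current point and an arbitrary target. This relaxation reduces a bivariate function to logarithmically many univariate ones.

\textbf{3. A certificate from the same surrogate.} The dual solution of the surrogate problem yields new affine lower bounds by an explicit formula. Each solve shrinks the certified optimality gap by a constant factor, regardless of $n$.

\textbf{4. Pointer chasing inside a convex program.} A convex function can hide a feature only near the boundary of a cone, and mixing different solutions moves away from that boundary. We limit the gain from mixing with a combinatorial design, and we make isolated discoveries useless with secret sharing.

We do not determine the exact exponent for $d\ge3$. Proofs are given in the appendices.

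\textbf{Notations.} We write $[n]=\{1,\dots,n\}$, $B=[-1,1]^d$ and $\Lambda=\log(2n/\epsilon)$, where $\epsilon\in(0,1]$. The field with $q$ elements is $\Fq_q$. Lipschitz constants refer to the $\ell_1$ norm. For functions $a_1,\dots,a_n$ on $\R^d$ and $x=(x_1,\dots,x_n)$, we abbreviate $a(x)=\sum_ia_i(x_i)$. The notation $\widetilde O$ omits factors polylogarithmic in $n/\epsilon$.

\section{Related Work}

\paragraph{Decomposable convex optimization.} The closest work is \citet{dong2022}, who combine inner and outer approximations of each summand. They also describe how interior point methods \citep{nesterov1994} give $\widetilde O(\sqrt n)$ iterations under linear coupling. Their paper concerns total queries and does not pose the question of rounds. \citet{ghadiri2024} bound the bits communicated for the same problem. For decomposable submodular functions, \citet{axiotis2021} repeatedly replace each summand by a graph cut function. Such summands have a finite description when $d$ is bounded, whereas ours do not.

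\paragraph{Piecewise linear surrogates.} We take known sets, interpolation and the certify-or-explore loop from \citet{cui2024}. Their designer only observes equilibria, while our coordinator chooses its query points, so our bounds do not apply to their problem. For $d=1$ and linear constraints, \citet{hochbaum1990} locate a minimizer using grids whose size is polynomial in $n$ and the largest subdeterminant. \citet{chubanov2016} approximates the optimal value in polynomial time with a linear programming oracle and no such parameter. Solving a constant-factor model of a residual problem is the principle of iterative refinement \citep{adil2019,jambulapati2024}. Sampling a univariate function at geometric levels follows \citet{halman2014}.

\paragraph{Parallel lower bounds.} Polynomial lower bounds on rounds are known for a single convex function of many variables \citep{nemirovski1994,balkanski2018,diakonikolas2019,bubeck2019}. They hide random directions in a space whose dimension exceeds the number of rounds, which is impossible inside a summand of bounded dimension. We borrow from \citet{bubeck2019} the device of a known ``wall'' that covers the hidden pieces. Our other tools are pointer chasing \citep{nisan1993}, polynomial designs \citep{nisan1994}, and secret sharing from polynomials and from random codes \citep{shamir1979,chen2007}. Paths with small pairwise intersections play a related role in the shortcut lower bound of \citet{hesse2003}.

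\section{Preliminaries}

\paragraph{Decomposable problems.} We consider
\[
\min_{x\in\X}F(x),\qquad F(x)=\sum_{i=1}^nf_i(x_i),\qquad x_i\in\R^d .
\]
A point $x\in\X$ is \emph{$\epsilon$-optimal} if $F(x)\le\min_{\X}F+\epsilon$.

\begin{assumption}\label{asp}
The instance satisfies:
\begin{enumerate}
\item Coupling: $\X\subseteq B^n$ is nonempty, compact, convex and known.
\item Summands: each $f_i:\R^d\to\R$ is convex and $1$-Lipschitz.
\end{enumerate}
\end{assumption}
Other box sizes and Lipschitz constants only rescale $\epsilon$. A summand with fewer than $d$ variables is given dummy variables.

\paragraph{Coordinate instances.} In a coordinate instance there is one vector $\theta$ ranging over a cube $[-1,1]^m$, and $f_i$ depends on a known set $S_i$ of at most $d$ coordinates. Thus $\X=\{(\theta_{S_1},\dots,\theta_{S_n}):\theta\in[-1,1]^m\}$. Up to normalization, this is the problem of \citet{dong2022}. General sets $\X$ also cover summands $f_i(A_i\theta)$, where $A_i$ has $d$ rows, under any known convex constraints on $\theta$.

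\section{Optimization in Rounds}

This section introduces the two objects that our algorithm maintains and then fixes the query model.

\subsection{Piecewise Linear Surrogates}

\begin{definition}
Let $\K_i\subset B$ be a finite nonempty \emph{known set}, on which the values of $f_i$ have been observed. For $p\in[-1,1]^d$, let
\[
b_i^p(u)=p^\top u+\min_{v\in\K_i}\bigl(f_i(v)-p^\top v\bigr).
\]
The \emph{surrogate} of $f_i$ is $U_i(u)=\max_{p\in[-1,1]^d}b_i^p(u)$.
\end{definition}

The surrogate interpolates the observed values from above, and it can be minimized without further queries.

\begin{lemma}\label{lem:surrogate}
Each $U_i$ is convex and $1$-Lipschitz, with $U_i\ge f_i$ everywhere and $U_i=f_i$ on $\K_i$. There are $x^+\in\X$ and affine functions $b_i\le U_i$ with slopes in $[-1,1]^d$ such that $U(x^+)=\min_{y\in\X}b(y)$.
\end{lemma}

\subsection{Certificates}

\begin{definition}
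A \emph{certificate} is a tuple $a=(a_1,\dots,a_n)$ of affine functions with slopes in $[-1,1]^d$ such that $a_i\le f_i$ on $B$. The \emph{excess} of $f_i$ is $g_i=f_i-a_i$. For $x\in\X$, let
\[
\gap(x,a)=F(x)-\min_{y\in\X}a(y).
\]
\end{definition}
If $\gap(x,a)\le\epsilon$, then $x$ is $\epsilon$-optimal. Each excess is convex, $2$-Lipschitz and nonnegative on $B$, and $\sum_ig_i(x_i)\le\gap(x,a)$.

\subsection{The Query Protocol}

\begin{protocol}[tb]
\caption{Decomposable Optimization with $Q$ Queries per Summand per Round}\label{prot}
\begin{algorithmic}
\State \textbf{Input}: the set $\X$ and the accuracy $\epsilon$.
\For{each round}
\State The coordinator chooses at most $Q$ points of $\R^d$ for each summand.
\State It receives the value and a subgradient of that summand at each point.
\EndFor
\State The coordinator outputs a point of $\X$.
\end{algorithmic}
\end{protocol}

The model is shown in Protocol \ref{prot}. Computation between rounds is free. An algorithm may be randomized. It must output an $\epsilon$-optimal point with probability at least $2/3$, for every instance and every valid choice of subgradients.

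Two simple methods mark the extremes. Evaluating every summand on a fine grid takes one round but needs $Q=(n/\epsilon)^{O(d)}$. Running a cutting plane method on $F$ has $Q=1$ but takes $\widetilde O(nd)$ rounds. We want both $Q$ and the number of rounds to be polylogarithmic.

\section{Polylogarithmic Rounds for Bivariate Summands}\label{sec:upper}

Throughout this section $d\le2$. We first say how accurate a surrogate has to be.

\begin{definition}\label{def:adequate}
The set $\K_i$ is \emph{$\tau$-adequate} at $(x_i,a_i)$ if, for every $u\in B$,
\begin{equation}\label{eq:mid}
(U_i-a_i)\Bigl(\frac{x_i+u}{2}\Bigr)\le\frac34\bigl(g_i(x_i)+g_i(u)\bigr)+\tau .
\end{equation}
\end{definition}
By convexity, $f_i$ itself satisfies \eqref{eq:mid} with $1/2$ in place of $3/4$. The surrogate may therefore be very inaccurate wherever the excess is large. This is affordable, because the excesses at an optimal point add up to at most the current gap.

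\subsection{Main Algorithm}

\begin{algorithm}[ht]
\caption{Minimization with Midpoint Surrogates}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Initialize}: $\tau=\epsilon/(8n)$ and any $x\in\X$. Query each $f_i(x_i)$ and set $a_i\equiv f_i(x_i)-4$.
\While{$\gap(x,a)>\epsilon$}
\State For all $i$ in parallel, obtain $\K_i$ from Algorithm \ref{alg:explore} with input $f_i,a_i,x_i,\tau$.
\State Compute $x^+$ and $b$ as in Lemma \ref{lem:surrogate}, and compute $a^+$ by \eqref{eq:update}.
\State Set $(x,a)=(x^+,a^+)$ and query each $f_i(x_i)$.
\EndWhile
\State \textbf{return} $x$.
\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg:main} works in phases. A phase builds adequate known sets and moves to a minimizer of the surrogate problem. The dual functions $b_i$ lie below $U_i$ but may exceed $f_i$, so they do not form a certificate. We average them with the old certificate and shift the result down:
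\begin{equation}\label{eq:update}
a_i^+(u)=\frac{a_i(u)+b_i(u)}2+\frac{b_i(x_i)-a_i(x_i)}2-\frac34\,g_i(x_i)-\tau .
\end{equation}

\begin{proposition}\label{prop:contract}
If $a$ is a certificate and every $\K_i$ is $\tau$-adequate at $(x_i,a_i)$, then $a^+$ is a certificate and
\[
\gap(x^+,a^+)\le\tfrac34\gap(x,a)+n\tau .
\]
\end{proposition}

The initial gap is $4n$, so there are $O(\Lambda)$ phases. Together with the cost of Algorithm \ref{alg:explore}, this gives our upper bound.

\begin{theorem}\label{thm:upper}
Under Assumption \ref{asp}, Algorithm \ref{alg:main} returns an $\epsilon$-optimal point after $O(\Lambda^2)$ rounds if $d=1$ and $O(\Lambda^4)$ rounds if $d=2$. It is deterministic, has $Q=1$, and uses only function values.
\end{theorem}

\begin{remark}
The total number of queries is $\widetilde O(n)$, which matches \citet{dong2022} up to logarithmic factors. If $\X$ is given by linear constraints, the coordinator solves only $O(\Lambda)$ linear programs (Appendix \ref{apx:comp}).
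\end{remark}

\subsection{Subroutine for Finding the Known Set}

\begin{algorithm}[ht]
\caption{Exploration of One Summand}\label{alg:explore}
\begin{algorithmic}[1]
\State \textbf{Initialize}: $\K=\{x\}$ and $g=f-a$. Let $J$ be minimal with $\frac\tau2(3/2)^J\ge12n$.
\For{$r=1,\frac12,\frac14,\dots,2^{-\lceil\log_2(4/\tau)\rceil}$}
\State Let $S_r=\{v\in B:\|v-x\|_\infty=r\}$.
\If{$d=1$}
\State Query the at most two points of $S_r$ and add them to $\K$.
\Else
\For{each of the at most four segments that form $S_r$}
\State Take a uniform grid on the segment, including its endpoints, with spacing at most $\tau/10$.
\State Find a grid point minimizing $g$ by binary search.
\For{each level $t_j=\frac\tau2(3/2)^j$, $0\le j\le J$, that is at least this minimum}
\State Find the first and last grid points with $g\le t_j$ by binary search, and add them to $\K$.
\EndFor
\EndFor
\EndIf
\EndFor
\State \textbf{return} $\K$.
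\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg:explore} looks only at concentric squares around the current point, with radii that are powers of two. The ray from $x$ to any target $u$ meets one of these squares between the midpoint and $u$, unless $u$ is very close to $x$. By convexity, accuracy at that crossing implies accuracy at the midpoint. Each side of a square is one-dimensional, so a constant-factor approximation of the excess on it needs only two points per level.

\begin{proposition}\label{prop:explore}
Let $\tau=\epsilon/(8n)$, let $a$ be a certificate, and suppose $g_i(x_i)\le4n$. Then Algorithm \ref{alg:explore} returns a $\tau$-adequate set. It makes $O(\Lambda)$ queries if $d=1$ and $O(\Lambda^3)$ queries if $d=2$.
\end{proposition}

For $d=3$ the squares become cubes with two-dimensional faces, and the argument stops. The next section shows that no other method can succeed.

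\section{Polynomial Lower Bounds for Trivariate Summands}\label{sec:lower}

Now let $d\ge3$. We build an instance whose near-optimal points reveal the end of a hidden path of length $R$. With good probability, an algorithm learns only one step of this path per round.

\subsection{Main Construction}

Each step of the path is stored in a word, using the following kind of encoding.

\begin{definition}
A \emph{$(P,D)$-scheme} of length $s$ over an alphabet $A$ assigns to each secret $\ell$ a distribution $\mu_\ell$ on $A^s$, with support $C_\ell$, such that:
\begin{enumerate}
\item Privacy: the law under $\mu_\ell$ of any fixed set of fewer than $P$ positions does not depend on $\ell$.
\item Distance: for $\ell\ne\ell'$, every word of $C_\ell$ differs from every word of $C_{\ell'}$ in at least $D>0$ positions.
\end{enumerate}
\end{definition}

\paragraph{States.} Fix integers $R\ge3$, $N\ge4$, $h\ge1$ and a prime $q\ge s$ with $q^h\ge N$. Identify $[s]$ with a subset of $\Fq_q$. Choose a set $\Pi$ of $N$ polynomials over $\Fq_q$ of degree at most $h$ with zero constant term. The \emph{states} are the polynomials in $\St=\{\pi+\beta:\pi\in\Pi,\ \beta\in\Fq_q\}$, so $|\St|=Nq$. Two states agree at no more than $h$ positions. For each $(k,y)\in[s]\times\Fq_q$ and $\pi\in\Pi$, exactly one state $\ell=\pi+\beta$ has $\ell(k)=y$. Fix a $(P,D)$-scheme whose secrets are the states, and let $C=\bigcup_\ell C_\ell$.

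\paragraph{Directions.} Put $\rho=N^{-1/(d-2)}$ and $\eta=\rho^2/10$. Choose unit vectors $e_\pi\in\R^{d-1}$, $\pi\in\Pi$, at pairwise Euclidean distance at least $\rho$. They exist because a maximal $\rho$-separated subset of the unit ball of $\R^{d-2}$ has at least $\rho^{-(d-2)}=N$ points by volume, and lifting it to a hemisphere does not decrease distances. For a state $\ell=\pi+\beta$, write $e_\ell=e_\pi$.

\paragraph{The feasible set.} Fix a start state $\ell_1$. A \emph{flow} consists of numbers $z_{j,\ell,c}\ge0$, for $j\in[R]$, $\ell\in\St$ and $c\in C$, that satisfy $\sum_cz_{j,\ell,c}=m_{j,\ell}$, where
\[
m_{1,\ell}=\mathbf 1[\ell=\ell_1],\qquad m_{j+1,\ell}=\sum_{\ell'\in\St}\sum_{c\in C_\ell}z_{j,\ell',c}.
\]
In words, one unit of mass crosses $R$ layers. At each layer it chooses a word and moves to the state that the word encodes. There is one summand for each $(j,k,y,\alpha)\in[R]\times[s]\times\Fq_q\times A$, with argument
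\begin{equation}\label{eq:image}
x_{j,k,y,\alpha}=\sum_{\ell:\,\ell(k)=y}\ \sum_{c:\,c_k=\alpha}z_{j,\ell,c}\,(1,e_\ell)\in B .
\end{equation}
The set $\X$ is the image of all flows under \eqref{eq:image}. It contains no hidden information.

\paragraph{The summands.} Independently for each pair $(j,\ell)$, draw a uniform state $\nxt(j,\ell)$ and a word $w^{j,\ell}\sim\mu_{\nxt(j,\ell)}$. The hidden path is $\ell_{j+1}=\nxt(j,\ell_j)$. For $(t,u)\in\R\times\R^{d-1}$, define the \emph{wall} and the \emph{caps} by
\[
\varphi(t,u)=\max\{0,\|u\|_2-t\},\qquad \psi_\ell(t,u)=e_\ell^\top u-(1-\eta)t .
\]
The summands are
\[
f_{j,k,y,\alpha}=\max\Bigl(\{\varphi\}\cup\bigl\{\psi_\ell:\ \ell(k)=y,\ w^{j,\ell}_k\ne\alpha\bigr\}\Bigr).
\]
They are convex, nonnegative and $1$-Lipschitz. A cap charges mass that sits at state $\ell$ and uses a wrong symbol at position $k$. The wall hides all caps but one from any query.

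\begin{lemma}\label{lem:one}
There is a valid oracle that answers each query to a summand of layer $j$ after reading at most one symbol $w^{j,\ell}_k$. Which symbol it reads depends only on the query.
\end{lemma}

Mass from other states can cancel a cap, since it pulls the argument into the interior of the cone $\|u\|_2\le t$. However, a wrong word meets $D$ caps, and another state can interfere at only $h$ positions. The mass that has left the hidden path therefore grows slowly.

\begin{lemma}\label{lem:sound}
If $\eta D\ge2hR$, then $\min_\X F=0$, and every flow whose image has $F\le1$ satisfies $m_{R+1,\ell_{R+1}}>1/2$.
\end{lemma}

Privacy ensures that a word reveals nothing about the next state until many of its symbols have been read.

\begin{lemma}\label{lem:chase}
An algorithm that reads at most $M$ symbols per layer in each of $R-1$ rounds outputs $\ell_{R+1}$ with probability at most $\frac{R^2M}{P|\St|}+\frac1{|\St|}$.
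\end{lemma}

\begin{proposition}\label{prop:hard}
Suppose that
\begin{equation}\label{eq:cond}
D\ge20hRN^{2/(d-2)}\qquad\text{and}\qquad N\ge4R^2Q\,\frac{s|A|}{P}.
\end{equation}
Then every algorithm with at most $R-1$ rounds finds a $1$-optimal point of the random instance with probability at most $1/2$.
\end{proposition}

\subsection{Choice of the Sharing Scheme}

Random linear codes give binary schemes in which both $P$ and $D$ are proportional to the length. This yields our strongest bound.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C_0$ with the following property. Let $d\ge3$, $R\ge3$ and $Q\ge1$ be integers, and put $N=160R^2Q$ and $h=\lceil\log_RN\rceil$. If
\[
n\ge C_0h^2R^3N^{4/(d-2)},
\]
then every algorithm needs at least $R$ rounds for accuracy $\epsilon=1$. In particular:
\begin{enumerate}
\item For $Q=1$, the number of rounds is $\Omega(n^{(d-2)/(3d+2)})$, which is $\Omega(n^{1/11})$ for $d=3$.
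\item For $d\ge2+\log_2n$ and $Q\le n^{O(1)}$, the number of rounds is $\Omega(n^{1/3})$.
\end{enumerate}
\end{theorem}

In Theorem \ref{thm:lower}, the polytope $\X$ need not have a short description. With a recursive version of Shamir's scheme it has a polynomial-size linear description, which can itself be written with trivariate summands.

\begin{theorem}\label{thm:coord}
There is a constant $\gamma>0$ such that the following holds for all large $n$. On coordinate instances with $d=3$ and $\epsilon=1/n$, every algorithm with $Q\le n^\gamma$ needs at least $n^\gamma$ rounds.
\end{theorem}

\begin{remark}
By Theorems \ref{thm:upper} and \ref{thm:coord}, polylogarithmically many rounds with polylogarithmic $Q$ are possible if and only if $d\le2$. This holds both for general coupling and for coordinate instances.
\end{remark}

\section{Conclusion}

Piecewise linear surrogates that are refined only around the current solution minimize sums of bivariate convex functions in polylogarithmically many rounds. With one more variable per summand, polynomially many rounds are unavoidable. Three questions remain:
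\begin{enumerate}
\item What is the exponent for fixed $d\ge3$? Our lower bounds approach $1/3$, while interior point methods give $1/2$ under linear coupling.
\item Can the bound for $d\le2$ be reduced to $O(\Lambda)$ rounds with $Q=1$?
\item What changes when the evaluations are noisy?
\end{enumerate}

\appendix

\section{Basics about Surrogates}

We use the minimax theorem in the following form. A continuous function on a product of two nonempty compact convex sets that is convex in the first argument and concave in the second has a saddle point.

\begin{proof}[Proof of Lemma \ref{lem:surrogate}]
The function $U_i$ is a maximum of affine functions with slopes in $[-1,1]^d$, so it is convex and $1$-Lipschitz. Each $b_i^p$ is at most $f_i$ on $\K_i$, hence $U_i\le f_i$ there.

Fix $u\in\R^d$ and a subgradient $p$ of $f_i$ at $u$. Since $f_i$ is $1$-Lipschitz, $p\in[-1,1]^d$. For every $v$ we have $f_i(v)-p^\top v\ge f_i(u)-p^\top u$. Thus $U_i(u)\ge b_i^p(u)\ge f_i(u)$.

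Finally, $\sum_ib_i^{p_i}(y_i)$ is continuous, affine in $y\in\X$ and concave in $p\in([-1,1]^d)^n$. Let $(x^+,p)$ be a saddle point and put $b_i=b_i^{p_i}$. Then $U(x^+)=b(x^+)=\min_{y\in\X}b(y)$.
\end{proof}

\section{Missing Proofs in Section \ref{sec:upper}}

\begin{proof}[Proof of Proposition \ref{prop:contract}]
The slope of $a_i^+$ is the average of two vectors in $[-1,1]^d$. For $u\in B$, we use in turn that $b_i-a_i$ is affine, that $b_i\le U_i$ together with \eqref{eq:mid}, and that $g_i\ge0$:
\[
a_i^+(u)-a_i(u)=(b_i-a_i)\Bigl(\frac{x_i+u}2\Bigr)-\frac34g_i(x_i)-\tau\le\frac34g_i(u)\le g_i(u).
\]
So $a_i^+\le f_i$ on $B$, and $a^+$ is a certificate.

Let $L=\min_\X a$ and $V=\min_\X b$. Lemma \ref{lem:surrogate} gives $F(x^+)\le U(x^+)=V$. Summing \eqref{eq:update} over $i$, we obtain for every $y\in\X$
\[
a^+(y)=\frac{a(y)}2+\frac{a(x)}4+\frac{b(y)+b(x)}2-\frac34F(x)-n\tau\ \ge\ \frac34L+V-\frac34F(x)-n\tau .
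\]
Therefore $\gap(x^+,a^+)\le V-\min_\X a^+\le\frac34(F(x)-L)+n\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:explore}]
We drop the index $i$ and write $G=U-a$. By Lemma \ref{lem:surrogate}, $G$ is convex and $2$-Lipschitz, and $G=g$ on $\K$. Also $0\le g\le4n+8\le12n$ on $B$.

First, we show that for every radius $r$ used by the algorithm,
\begin{equation}\label{eq:shell}
G(v)\le\tfrac32g(v)+\tau\qquad\text{for all }v\in S_r .
\end{equation}
For $d=1$ this holds because $S_r\subseteq\K$. For $d=2$, fix a segment of $S_r$. The consecutive differences of $g$ along its grid are nondecreasing, so binary search finds a minimizer. The grid points with $g\le t_j$ form an interval around that minimizer, so two more binary searches find its ends.

Let $v'$ be a grid point, and let $j$ be minimal with $g(v')\le t_j$. Such a $j\le J$ exists because $t_J\ge12n$. Then $v'$ lies between two known points at which $g\le t_j$. Convexity of $G$ gives
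\[
G(v')\le t_j\le\max\{\tau/2,\ \tfrac32g(v')\}.
\]
Every point $v$ of the segment is within distance $\tau/10$ of a grid point $v'$. Hence
\[
G(v)\le G(v')+\frac\tau5\le\frac32\Bigl(g(v)+\frac\tau5\Bigr)+\frac\tau2+\frac\tau5=\frac32g(v)+\tau,
\]
which is \eqref{eq:shell}.

Second, we prove \eqref{eq:mid}. Fix $u\in B$ and let $w=(x+u)/2$. There are two cases.

(1) $\|u-x\|_\infty\le\tau/4$. Then $\|u-x\|_1\le\tau/2$. The Lipschitz bounds give
\[
G(w)\le g(x)+\|u-x\|_1\le\tfrac12\bigl(g(x)+g(u)\bigr)+2\|u-x\|_1\le\tfrac34\bigl(g(x)+g(u)\bigr)+\tau .
\]

(2) $\|u-x\|_\infty>\tau/4$. Since $\|u-x\|_\infty\le2$, some radius $r$ of the algorithm satisfies $r<\|u-x\|_\infty\le2r$. Put $\lambda=r/\|u-x\|_\infty\in[1/2,1)$ and $v=x+\lambda(u-x)\in S_r$. Then $w=(1-\frac1{2\lambda})x+\frac1{2\lambda}v$. By convexity of $G$, inequality \eqref{eq:shell} and convexity of $g$,
\begin{align*}
G(w)&\le\Bigl(1-\frac1{2\lambda}\Bigr)g(x)+\frac1{2\lambda}\Bigl(\frac32\bigl(\lambda g(u)+(1-\lambda)g(x)\bigr)+\tau\Bigr)\\
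&=\frac34g(u)+\Bigl(\frac14+\frac1{4\lambda}\Bigr)g(x)+\frac\tau{2\lambda}\ \le\ \frac34\bigl(g(u)+g(x)\bigr)+\tau .
\end{align*}

It remains to count queries. There are $O(\Lambda)$ radii. For $d=2$, each segment has $O(\Lambda)$ levels and $O(1/\tau)$ grid points, so it costs $O(\Lambda^2)$ queries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The $\ell_1$ diameter of $B$ is at most $4$, so the initial $a$ is a certificate, and its gap is $4n$. Whenever the gap is at most $4n$, we have $g_i(x_i)\le4n$ for all $i$. Propositions \ref{prop:explore} and \ref{prop:contract} then apply, and the next gap is at most $3n+\epsilon/8\le4n$. By induction, the gap after $T$ phases is at most
\[
(3/4)^T\cdot4n+4n\tau=(3/4)^T\cdot4n+\epsilon/2 .
\]
This is at most $\epsilon$ once $T\ge\log_{4/3}(8n/\epsilon)$. All summands are explored in parallel, so a phase takes $O(\Lambda)$ rounds for $d=1$ and $O(\Lambda^3)$ rounds for $d=2$.
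\end{proof}

\section{Missing Proofs in Section \ref{sec:lower}}

\subsection{Analysis of the Construction}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Suppose that $\psi_\ell(t,u)>\varphi(t,u)$. From $\psi_\ell>\|u\|_2-t$ we get $0\le\|u\|_2-e_\ell^\top u<\eta t$, so $t>0$. From $\psi_\ell>0$ we get $\|u\|_2>(1-\eta)t$. Therefore
\[
\Bigl\|\frac u{\|u\|_2}-e_\ell\Bigr\|_2^2=\frac{2(\|u\|_2-e_\ell^\top u)}{\|u\|_2}<\frac{2\eta}{1-\eta}<\frac{\rho^2}4 .
\]
The states with $\ell(k)=y$ have distinct directions, which are at least $\rho$ apart. So at most one of them has $\psi_\ell(t,u)>\varphi(t,u)$.

If there is such a state, the oracle for $f_{j,k,y,\alpha}$ reads $w_k^{j,\ell}$. If this symbol differs from $\alpha$, it returns the value and gradient of $\psi_\ell$. In all other cases it returns the value and a fixed subgradient of $\varphi$. The chosen function is a convex minorant of the summand that agrees with it at $(t,u)$, so the answer is valid.
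\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sound}]
Consider the flow that puts unit mass on $(j,\ell_j,w^{j,\ell_j})$ for every $j$. Most summands receive the argument $0$, where they vanish. The others have $y=\ell_j(k)$ and $\alpha=w_k^{j,\ell_j}$, and they receive $(1,e_{\ell_j})$. There the wall is zero and the cap $\psi_{\ell_j}$ is absent. Every other cap is at most $\eta-\rho^2/2<0$. Since $F\ge0$, we have $\min_\X F=0$.

Now take any flow, and let $F_j$ be the sum of the summands of layer $j$ at its image. Define
\[
\delta_j=1-m_{j,\ell_j},\qquad \lambda_j=\sum_{c\notin C_{\ell_{j+1}}}z_{j,\ell_j,c}.
\]
Each layer has total mass one, so $\delta_j$ is the mass off the hidden path. We have $\delta_1=0$ and $\delta_{j+1}\le\delta_j+\lambda_j$.

Write $w=w^{j,\ell_j}$. For each $k\in[s]$ and $\alpha\ne w_k$, the summand $(j,k,\ell_j(k),\alpha)$ contains the cap $\psi_{\ell_j}$. By \eqref{eq:image}, its value is at least
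\[
\sum_{\ell:\,\ell(k)=\ell_j(k)}\ \sum_{c:\,c_k=\alpha}z_{j,\ell,c}\bigl(e_{\ell_j}^\top e_\ell-1+\eta\bigr).
\]
The coefficient equals $\eta$ for $\ell=\ell_j$ and is at least $-2$ otherwise. Sum over all these $(k,\alpha)$. A variable $z_{j,\ell_j,c}$ is counted once for each position where $c$ differs from $w$. This is at least $D$ times if $c\notin C_{\ell_{j+1}}$. A variable $z_{j,\ell,c}$ with $\ell\ne\ell_j$ is counted at most $h$ times. All remaining summands are nonnegative, so
\[
F_j\ge\eta D\lambda_j-2h\delta_j .
\]
Since $\eta D\ge2hR$, it follows that $\delta_{j+1}\le(1+1/R)\delta_j+F_j/(2R)$. If $\sum_jF_j\le1$, then $\delta_{R+1}\le(1+1/R)^R/(2R)<3/6$, as $R\ge3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chase}]
By conditioning on its random bits, we may assume that the algorithm is deterministic. We give it extra information. At the end of round $t$, we \emph{open} the pair $(t,\ell_t)$ and every pair $(j,\ell)$ for which at least $P$ distinct symbols have been read. Opening a pair reveals both $w^{j,\ell}$ and $\nxt(j,\ell)$. Let $\mathcal V_t$ be everything seen by the end of round $t$.

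The symbols read and the pairs opened in round $t$ are determined by $\mathcal V_{t-1}$. Hence the event that $\mathcal V_t$ takes a given value is an intersection of conditions, one for each pair. For an unopened pair, the condition fixes fewer than $P$ symbols of its word. Different pairs are independent. By privacy, conditionally on $\mathcal V_t$, the state $\nxt(j,\ell)$ is uniform for every unopened pair $(j,\ell)$.

For $t\in[R-1]$, let $E_t$ be the event that $(t,\ell_t)$ is unopened after round $t-1$ and $(t+1,\ell_{t+1})$ is open after round $t$. The set of open pairs in layer $t+1$ after round $t$ is determined by $\mathcal V_{t-1}$. It has at most $RM/P$ elements, because each of them required $P$ reads. If $(t,\ell_t)$ is unopened after round $t-1$, then $\ell_{t+1}$ is uniform given $\mathcal V_{t-1}$. Thus $\Pr[E_t]\le RM/(P|\St|)$.

If no $E_t$ occurs, then by induction $(R,\ell_R)$ is unopened after round $R-1$. Whenever this pair is unopened, $\ell_{R+1}$ is uniform given $\mathcal V_{R-1}$, and the output is correct with probability $1/|\St|$. A union bound finishes the proof.
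\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
The first condition in \eqref{eq:cond} is $\eta D\ge2hR$. Given the output $x\in\X$, choose any flow with image $x$ and guess a state $\ell$ that maximizes $m_{R+1,\ell}$. By Lemma \ref{lem:sound}, the guess equals $\ell_{R+1}$ whenever $x$ is $1$-optimal.

By Lemma \ref{lem:one}, the algorithm can be simulated with $M=sq|A|Q$ reads per layer per round. Lemma \ref{lem:chase} bounds its success probability by
\[
\frac{R^2s|A|Q}{PN}+\frac1{Nq}\le\frac14+\frac14 .\qedhere
\]
\end{proof}

\subsection{General Coupling}

\begin{lemma}\label{lem:code}
For $s\ge100$ and any set of at most $2^{\lfloor s/10\rfloor}$ secrets, there is a binary $(s/20,s/20)$-scheme of length $s$.
\end{lemma}

\begin{proof}
Let $k_0=\lfloor s/2\rfloor$ and $k_1=\lfloor s/10\rfloor$, and identify the secrets with distinct vectors in $\Fq_2^{k_1}$. Draw uniform matrices $G_0\in\Fq_2^{s\times k_0}$ and $G_1\in\Fq_2^{s\times k_1}$. Let $\mu_\ell$ be the law of $G_0r+G_1\ell$ for a uniform $r\in\Fq_2^{k_0}$.

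Call a vector of $\Fq_2^s$ light if its weight is at most $s/20$. The binary entropy of $1/20$ is below $0.3$, so there are at most $2^{0.3s}$ light vectors. The probability that a nonzero light $v$ has $v^\top G_0=0$ is at most $2^{0.3s-k_0}$. The probability that $G_0r+G_1\ell$ is light for some $r$ and some nonzero $\ell\in\Fq_2^{k_1}$ is at most $2^{k_0+k_1+0.3s-s}\le2^{-0.1s}$. These bounds add up to less than one, so we can fix matrices that avoid both events.

Then any set of at most $s/20$ rows of $G_0$ is independent. The corresponding symbols are uniform for every secret, which gives privacy. Two words with different secrets differ by a vector that is not light, which gives distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $q_0=\lceil400hRN^{2/(d-2)}\rceil$. By Bertrand's postulate there is a prime $q\in[q_0,2q_0]$. Set $s=q$. Then $q^h\ge R^h\ge N$. Moreover $q\ge400hR$, so
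\[
\log_2|\St|\le h\log_2R+\log_2q\le\frac q{400}+\frac q{40}\le\Bigl\lfloor\frac q{10}\Bigr\rfloor .
\]
Lemma \ref{lem:code} gives a scheme with $|A|=2$ and $P=D=q/20$. Both conditions in \eqref{eq:cond} hold, since $D\ge q_0/20$ and $s|A|/P=40$.

The instance has $2Rq^2\le C_0h^2R^3N^{4/(d-2)}$ summands, and we add zero summands to reach $n$. By Proposition \ref{prop:hard}, every algorithm with fewer than $R$ rounds succeeds with probability at most $1/2$ on some instance.

For $Q=1$ we have $h\le7$ and $N^{4/(d-2)}\le160^4R^{8/(d-2)}$. The hypothesis therefore holds with $R=\Omega(n^{(d-2)/(3d+2)})$. For $d\ge2+\log_2n$, $Q\le n^{O(1)}$ and $R=\Theta(n^{1/3})$, both $h$ and $N^{4/(d-2)}$ are bounded. The hypothesis then holds when the constant in $R$ is small enough.
\end{proof}

\subsection{Coordinate Instances}

We use the following \emph{tree scheme} over $A=\Fq_7$. A secret is a string of $\kappa$ symbols. Each symbol labels the root of its own complete $6$-ary tree of depth $H$. An internal node with label $\alpha$ draws a uniform polynomial $p$ of degree at most $3$ with $p(0)=\alpha$, and labels its children $p(1),\dots,p(6)$. The word consists of the $s=\kappa6^H$ leaf labels.

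\begin{lemma}\label{lem:tree}
The tree scheme is a $(4^H,3^H)$-scheme.
\end{lemma}

\begin{proof}
The trees are independent, so it suffices to treat one tree. We use induction on $H$, the case $H=0$ being trivial.

Take a set of fewer than $4^H$ leaves. At most three children of the root have $4^{H-1}$ or more of these leaves below them. The labels of those children are jointly uniform, whatever the root label is. For every other child, the law of the chosen leaves below it does not depend on its label, by induction. The subtrees are independent given the children's labels, so privacy follows.

Different root labels come with different polynomials, which disagree on at least three of the six children. By induction, each such child contributes $3^{H-1}$ differing leaves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coord}]
\emph{Step 1: parameters.} Let $H$ be large and $d=3$. Put
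\[
\kappa=2H+1,\qquad h=1,\qquad R=Q=\bigl\lfloor(4/3)^{H/8}\bigr\rfloor,\qquad N=\bigl\lceil28\kappa(3/2)^HR^3\bigr\rceil,
\]
and choose a prime $q\in[7^H,2\cdot7^H]$. For large $H$ we have $s\le q$ and $N\le q$. Hence $|\St|\le q^2\le7^\kappa$, and we can identify the states with distinct secrets of the tree scheme. The second condition in \eqref{eq:cond} holds by the choice of $N$. The first holds for large $H$ because
\[
20RN^2=O\bigl(\kappa^2(9/4)^H(4/3)^{7H/8}\bigr)=o(3^H).
\]
So Proposition \ref{prop:hard} applies to this instance $(\X,F)$.

\emph{Step 2: a short linear description.} For each pair $(j,\ell)$, introduce nonnegative variables $\xi_{j,\ell,\ell'}$ for $\ell'\in\St$. Also introduce nonnegative variables $\omega_{j,\ell,v,p}$ for each internal node $v$ and each polynomial $p$ of degree at most $3$. Define the linear form $\nu_{j,\ell,v,\alpha}$ as follows. If $v$ is the root of tree number $i$, it is the sum of $\xi_{j,\ell,\ell'}$ over the states $\ell'$ whose $i$-th symbol is $\alpha$. If $v$ is child number $i$ of $v'$, it is $\sum_{p:\,p(i)=\alpha}\omega_{j,\ell,v',p}$. We identify the leaves with the positions $k\in[s]$ and impose
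\begin{align}
\sum_{\ell'}\xi_{j,\ell,\ell'}&=\begin{cases}\mathbf 1[\ell=\ell_1],&j=1,\\ \sum_{\ell''}\xi_{j-1,\ell'',\ell},&j>1,\end{cases}\label{eq:lp1}\\
\sum_{p:\,p(0)=\alpha}\omega_{j,\ell,v,p}&=\nu_{j,\ell,v,\alpha}\qquad\text{for each internal node }v,\label{eq:lp2}\\
x_{j,k,y,\alpha}&=\sum_{\ell:\,\ell(k)=y}\nu_{j,\ell,k,\alpha}\,(1,e_\ell).\label{eq:lp3}
\end{align}
The system has $2^{O(H)}$ variables and equations, and its coefficients lie in $[-1,1]$.

Every solution has $x\in\X$. To see this, split the mass of $(j,\ell)$ among the next states according to $\xi$. Then go down each tree, and split the mass that labels $v$ with $\alpha$ among the polynomials with $p(0)=\alpha$ in proportion to $\omega_{j,\ell,v,p}$. By \eqref{eq:lp2} and induction, the total mass that labels $v$ with $\alpha$ is $\nu_{j,\ell,v,\alpha}$. This defines a flow with image $x$. Conversely, the zero-cost flow of Lemma \ref{lem:sound} gives a solution in which $\xi$ and $\omega$ have entries in $\{0,1\}$.

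\emph{Step 3: repairing violations.} For arbitrary real $(\xi,\omega,x)$, let $\mathrm{viol}$ be the sum of the negative parts of $\xi$ and $\omega$ and the absolute residuals of \eqref{eq:lp1}--\eqref{eq:lp3}. We claim that one can compute $\widetilde x\in\X$ with
\begin{equation}\label{eq:repair}
\|x-\widetilde x\|_1\le\Gamma\cdot\mathrm{viol},\qquad\text{where }1\le\Gamma\le2^{O(H)}.
\end{equation}
First set the negative entries of $\xi$ and $\omega$ to zero. The total residual is then some $\zeta\le2^{O(H)}\mathrm{viol}$. Next process \eqref{eq:lp1} by increasing $j$ and \eqref{eq:lp2} by increasing depth. The left sides are sums over disjoint groups of variables, and each right side involves only earlier groups. Rescale each group to match its current right side. If the group sums to zero, put the required mass on one member. The $\ell_1$ change of a group is at most its residual plus the change in its right side.

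Each variable $\xi$ occurs in at most one right side of \eqref{eq:lp1}, so the change within any layer of $\xi$ is at most $\zeta$. It also occurs in $\kappa$ right sides at roots. Each variable $\omega$ occurs in at most six right sides one level lower. The total change is therefore $O(R\kappa6^H)\zeta$. Define $\widetilde x$ from the repaired variables by \eqref{eq:lp3}. Then $\widetilde x\in\X$ by Step 2, and \eqref{eq:repair} follows.

\emph{Step 4: trivariate penalties.} Using auxiliary variables for partial sums, split every equation into equations with at most three variables and coefficients in $[-1,1]$. Let $\theta$ collect all variables. Let $\mathrm{pen}(\theta)$ be the sum of the absolute residuals of the short equations and the negative parts of $\xi$ and $\omega$. The triangle inequality gives $\mathrm{pen}\ge\mathrm{viol}$. Define
\[
\widehat F(\theta)=\frac{F(x)}\Gamma+\mathrm{pen}(\theta).
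\]
This is a sum of $2^{O(H)}$ convex $1$-Lipschitz functions of at most three coordinates each. It is nonnegative and vanishes at the solution given by the zero-cost flow. That solution lies in the cube, since each of its equations has at most one nonzero term on each side, and these terms are equal and lie in $[-1,1]$.

If $\widehat F(\theta)\le1/\Gamma$, then \eqref{eq:repair} gives $F(\widetilde x)\le F(x)+\Gamma\,\mathrm{pen}(\theta)\le1$. The penalty summands are known, so querying them reveals nothing. By Proposition \ref{prop:hard}, finding a $(1/\Gamma)$-optimal point of $\widehat F$ with probability $2/3$ takes at least $R$ rounds.

Let $C_1$ be a constant such that both $\Gamma$ and the number of summands are at most $2^{C_1H}$. Given $n$, take $H=\lfloor(\log_2n)/C_1\rfloor$ and add zero summands. Then $1/n\le1/\Gamma$, and $R=Q\ge n^\gamma$ for a constant $\gamma>0$ and all large $n$.
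\end{proof}

\section{Computation Complexity}\label{apx:comp}

Write the minimum in the definition of $b_i^p$ as a minimum over probability vectors $\lambda$ on $\K_i$. The minimax theorem then gives
\[
U_i(u)=\min_{\lambda}\Bigl\{\sum_{v\in\K_i}\lambda_vf_i(v)+\Bigl\|u-\sum_{v\in\K_i}\lambda_vv\Bigr\|_1\Bigr\}.
\]
In particular, $U_i$ is piecewise linear. If $\X$ is described by linear constraints, then minimizing $U$ over $\X$ is a linear program. The slopes of the functions $b_i$ are optimal multipliers of the equations that define the vectors inside the norms.

Algorithm \ref{alg:explore} keeps $O(\Lambda^d)$ points per summand, so this program has $O(n\Lambda^d)$ variables and constraints beyond those describing $\X$. Evaluating the gap takes one more linear program over $\X$. Algorithm \ref{alg:main} therefore solves $O(\Lambda)$ linear programs in total, whatever the constraint matrix is. This count assumes exact arithmetic, and we make no claim about bit complexity.

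\end{document}
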